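\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\W}{\widetilde{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\gr}{\op{gr}}
\newcommand{\shi}{\op{shi}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{The rational Shi statistic, tangent cones and affine Springer fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polynomial interpolation on the dominant $p$-stable elements of an affine Weyl group gives rise to a graded ring.
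We prove, uniformly for all root systems, that this ring is the tangent cone of a complete intersection whose Hilbert series is the rational $q$-Catalan number.
It therefore carries a second grading and defines a symmetric $q,t$-Catalan polynomial.
The ring maps to the cohomology of an affine Springer fibre whose Betti numbers count $p$-stable elements by the sum of their rational Shi tableau.
In type $A$ this map is an isomorphism, also for affine flags.
We show that in types $D$, $E$ and $F$ it is not an isomorphism at any Fu{\ss}--Catalan level.
Consequently the generation theorem of Oblomkov and Yun does not extend to these types: the fibre has cohomology classes that do not come from the affine Gra{\ss}mannian.
\end{abstract}

\maketitle

One of the two statistics that define the rational $q,t$-Catalan numbers is the skew length of a simultaneous core~\cite{AHJ}.
Sulzgruber~\cite{Sul} identified it with the sum of the entries of a rational Shi tableau, and thereby extended it to every irreducible crystallographic root system $\Phi$ and every $p$ prime to the Coxeter number $h$.
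We call this sum the \emph{Shi statistic}.
Its generating function $C_{\Phi,p}(q)$ is the Poincar\'e polynomial of an affine Springer fibre $X$ in the affine Gra{\ss}mannian $\Gr$.
This paper asks how much of the algebra behind the skew length survives outside type $A$.

In type $A$ the fibre $X$ is homeomorphic to the compactified Jacobian of the curve $x^n=y^p$, and a great deal is known.
Oblomkov and Yun~\cite{OY17} proved that its cohomology is generated by \emph{tautological} classes, that is, by classes restricted from $\Gr$.
They conjectured that a degeneration of the cohomology ring is the tangent cone of a certain complete intersection.
The filtrations involved go back to~\cite{GORS} and were compared by Ma~\cite{Ma1,Ma2}, see also~\cite{Kiv}.
Very recently a stronger flatness conjecture from~\cite{OY17} was proven, together with a presentation of the ring $H^*(X)$ itself~\cite{MDT}.
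All of this concerns type $A$.
For other groups, Cherednik algebras act on the localised equivariant cohomology~\cite{VV,OY16}, and Yun~\cite{Yun} has studied polynomials in the classes of degree two.
We know of no result that determines the ring generated by all equivariant tautological classes, or that decides whether they generate everything.

\smallskip
Our first main result, Theorem~\ref{thm:cone}, holds for every $\Phi$ and every $p$.
Regard the dominant $p$-stable elements as points, and filter the functions on these points by giving each basic invariant of the Weyl group its exponent as weight.
The associated graded ring $R$ is the tangent cone of a complete intersection with generators of degrees $e_i+1$ and relations of degrees $p+e_i$, where the $e_i$ are the exponents.
The proof is short and uses no geometry.
It follows that the $p$-stable elements define a symmetric $q,t$-Catalan polynomial in all types (Corollary~\ref{cor:sym}).
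In Section~\ref{sec:springer} we show that the equivariant tautological ring of $X$ is a flat deformation of $R$.
Combined with the generation theorem, this recovers the known description of $H^*(X)$ in type $A$, and it gives the ring for the affine flag variety as well (Corollary~\ref{cor:A}).

\smallskip
Our second main result, Theorem~\ref{thm:fail}, is that tautological generation fails in types $D_n$ with $n\geq4$, $E_6$, $E_7$, $E_8$ and $F_4$ for every $p=mh+1$ with $m\geq1$.
It also fails in type $C_6$ for $p=5$.
In particular, it characterises type $A$ among the simply laced root systems.
The first result converts the question into a comparison between the number of linear syzygies of $R$ and a count of Shi tableaux.

\smallskip
We do not determine the full ring $H^*(X)$ where generation fails, and we do not decide generation in types $B$ and $C$ at the Fu{\ss}--Catalan levels.
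Nor do we address the conjecture in~\cite{Sul} that the rational Shi tableau is injective.

\section{Stable elements and interpolation}\label{sec:stable}

Let $\Phi$ have rank $r$, Weyl group $W$, highest root $\tilde\alpha$ and exponents $1=e_1\leq\dots\leq e_r=h-1$.
Set $d_i=e_i+1$.
We regard roots as linear functions on a Euclidean space $V$, and coroots as vectors in $V$.
Let $\rho^\vee$ be half the sum of the positive coroots, and set $v_\circ=\rho^\vee/h$.

An \emph{affine root} is a function $a=\alpha+k$ on $V$ with $\alpha\in\Phi$ and $k\in\Z$.
Its \emph{height} is $h\,a(v_\circ)$, and it is \emph{positive} if its height is positive.
The simple affine roots are $a_0=1-\tilde\alpha$ and the simple roots $a_1,\dots,a_r$.
The corresponding reflections $s_0,\dots,s_r$ generate the affine Weyl group $\W$, which is the semidirect product of $W$ and the translations $t_\lambda$ by the coroot lattice $\check Q$.
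The group $\W$ acts on functions by $(\omega F)(v)=F(\omega^{-1}v)$.

\smallskip
Throughout the paper $p$ is a positive integer prime to $h$, and
\begin{align*}
c=\frac ph,&&g=\frac{(p-1)r}{2}.
\end{align*}
An element $\omega\in\W$ is \emph{$p$-stable} if it maps all affine roots of height $p$ to positive affine roots.
There are $p^r$ such elements~\cite{Som,Thi}.
It is \emph{dominant} if $\omega v_\circ$ lies in the dominant chamber.
The \emph{Shi statistic} $\shi(\omega)$ is the number of affine roots $a$ of height strictly between $0$ and $p$ such that $\omega a$ is negative.
If $\omega$ is dominant, the entry $t_\alpha$ of its rational Shi tableau counts those $a$ for which $\omega a$ has linear part $\alpha\in\Phi^+$.
In this case $\shi(\omega)=\sum_\alpha t_\alpha$, and following~\cite{Sul} we set
\begin{align*}
C_{\Phi,p}(q)=\sum_{\omega}q^{\shi(\omega)},
\end{align*}
where $\omega$ ranges over the dominant $p$-stable elements.
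In type $A_{n-1}$ this is the generating function of the skew length on $n,p$-cores~\cite[Sec.~3]{Sul}.

Let $Z$ be the set of points $\omega v_\circ$ with $\omega$ $p$-stable, and let $Z^+$ be the subset of dominant points.
Since $v_\circ$ lies inside an alcove, $\omega$ is determined by $\omega v_\circ$.

\begin{Lemma}\label{lem:step}
Let $z\in Z$ and $0\leq i\leq r$. Then $a_i(z)\neq0$. If $a_i(z)\neq c$ then $s_iz\in Z$.
\end{Lemma}

\begin{proof}
Write $z=\omega v_\circ$. No affine root vanishes at $z$.
The only positive affine root that $s_i$ makes negative is $a_i$.
Hence if $s_i\omega$ is not $p$-stable then $\omega b=a_i$ for some $b$ of height $p$, and $a_i(z)=b(v_\circ)=c$.
\end{proof}

Let $S$ be the ring of complex polynomial functions on $V$, and write $S_j$ for its part of degree $j$.
Choose homogeneous generators $f_1,\dots,f_r$ of $S^W$ of degrees $d_1,\dots,d_r$, with $f_1$ the square of the norm.
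Let $\m$ be the ideal of $S$ that they generate, and put $\m^k=S$ for $k\leq0$.
We say that a polynomial has \emph{weight at most $i$} if it lies in
\begin{align}\label{eq:weight}
S_{\leq i}=\bigoplus_j\big(S_j\cap\m^{j-i}\big).
\end{align}
Equivalently, $S_{\leq i}$ is spanned by the products $Ff_1^{k_1}\cdots f_r^{k_r}$ with $F$ homogeneous and $\deg F+\sum_jk_je_j\leq i$.
Thus a linear function has weight one and $f_j$ has weight $e_j$.
The spaces $S_{\leq i}$ are finite dimensional and form a multiplicative filtration with $S_{\leq-1}=0$.
Averaging over $W$ shows that $S^W_{\leq i}=S^W\cap S_{\leq i}$ is spanned by the products above with $F=1$.
The symbol $\gr$ always refers to this filtration, or to the filtration it induces on an ideal or a quotient.

Let $I\subseteq S$ be the ideal of polynomials that vanish on $Z$, and set $I^W=I\cap S^W$.
By Lemma~\ref{lem:step} every $W$-orbit that meets $Z$ also meets $Z^+$.
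Therefore $S^W/I^W$ is the ring of all functions on $Z^+$.
We define
\begin{align*}
\widetilde R=\gr(S/I)&&\text{and}&&R=\gr(S^W/I^W),
\end{align*}
and write $R_i$ for the part of $R$ of weight $i$.
This is a weighted form of the construction that Garsia and Procesi~\cite{GP} used for Springer fibres in type $A$.

\section{The tangent cone}\label{sec:cone}

For $v\in V$ the \emph{Dunkl operator} on $S$ is
\begin{align*}
\nabla_v=\partial_v-c\sum_{\alpha\in\Phi^+}\frac{\alpha(v)}{\alpha}(1-s_\alpha).
\end{align*}
Call an ideal of $S$ a \emph{submodule} if it is stable under $W$ and all Dunkl operators.
We use the following result from the representation theory of rational Cherednik algebras, see~\cite{BEG,Gor} for $p\equiv1$ modulo $h$ and~\cite{Rou,GG} in general.

\begin{Theorem}\label{thm:hsop}
There is a unique maximal proper submodule $J$ of $S$.
It is generated by a homogeneous system of parameters of degree $p$ whose span is isomorphic to $V^*$ as a representation of $W$.
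In particular $\dim S/J=p^r$.
\end{Theorem}

The $S^W$-module $(S\otimes V^*)^W$ is free with generators of degrees $e_1,\dots,e_r$.
Hence $J^W=J\cap S^W$ is generated by $r$ homogeneous elements of degrees $p+e_1,\dots,p+e_r$.
It follows that $O=S^W/J^W$ is a complete intersection whose Hilbert series is the rational $q$-Catalan number
\begin{align*}
\op{Cat}_{\Phi,p}(q)=\prod_{i=1}^r\frac{1-q^{p+e_i}}{1-q^{d_i}}.
\end{align*}
Let $\n$ be the maximal ideal of $O$, and set $L=S/J$.
We can now state the main result of this section.

\begin{Theorem}\label{thm:cone}
We have $\gr I=\gr J$ and $\gr I^W=\gr J^W$. Consequently there are isomorphisms of rings
\begin{align*}
\widetilde R\cong\bigoplus_{k\geq0}\m^kL/\m^{k+1}L&&\text{and}&&R\cong\bigoplus_{k\geq0}\n^k/\n^{k+1},
\end{align*}
under which the part of degree $j$ of the $k$-th summand has weight $j-k$.
\end{Theorem}

We construct a linear automorphism of $S$ that maps $I$ onto $J$ and acts trivially on $\gr S$.
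It comes from the well-known embedding of the trigonometric Cherednik algebra into a completion of the rational one~\cite{BEG,Che,Eti}.
The new observation is its compatibility with weights, Proposition~\ref{prop:theta}.
We begin by recalling the embedding.

\smallskip
Let $\widehat P$ be the ring of formal power series on $V^*$, and write $y_v\in\widehat P$ for the linear function given by $v\in V$.
Set $B=\widehat P\rtimes W$.
For $x\in V^*$ consider the following two operators on $\widehat P$:
\begin{align*}
D_x&=\partial_x-c\sum_{\alpha\in\Phi^+}\frac{x(\alpha^\vee)}{y_{\alpha^\vee}}(1-s_\alpha),\\
U_x&=\partial_x-c\sum_{\alpha\in\Phi^+}\frac{x(\alpha^\vee)}{1-\exp(-y_{\alpha^\vee})}(1-s_\alpha)+c\,x(\rho^\vee).
\end{align*}
Since $(1-e^{-z})^{-1}-z^{-1}$ is a power series, we have
\begin{align}\label{eq:UD}
U_x-D_x\in B.
\end{align}
The Dunkl operators $D_x$ commute, they are permuted by $W$ like the elements of $V^*$, and $[D_x,\varphi]\in B$ for all $\varphi\in\widehat P$.
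Let $H$ be the algebra generated by $B$ and the $D_x$.
Comparing leading symbols shows that $H$ is a free right $B$-module on the monomials in the $D_x$.
Thus $H\otimes_B\C=S$, where $W$ acts trivially on $\C$ and a power series acts by its constant term.

In this way $S$ becomes an $H$-module.
The operator $D_x$ acts as multiplication by $x$, and $W$ acts as usual.
The element $y_v$ acts as $-\nabla_v$, because both operators annihilate $1$ and have the same commutators with all $x$.
In particular only finitely many terms of a power series act nontrivially on a given polynomial.

We map $\W$ to $B$ by sending $t_\lambda$ to $\exp(y_\lambda)$.
Then $\W$ fixes $1\in S$.
For an affine function $a=x+k$ set $U_a=U_x+k$.
By a theorem of Cherednik (see~\cite{Che,Opd}) the operators $U_a$ commute and satisfy
\begin{align*}
s_iU_a-U_{s_ia}s_i=c\,\frac{a-s_ia}{a_i}\qquad\text{for }0\leq i\leq r.
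\end{align*}
These relations are usually stated on the group algebra of $\check Q$.
They hold in $H$ because this algebra is dense in $\widehat P$.
Hence $F(U)\in H$ is defined for every $F\in S$, and induction on the degree gives
\begin{align}\label{eq:hecke}
s_iF(U)=(s_iF)(U)\,s_i+c\,\Big(\frac{F-s_iF}{a_i}\Big)(U).
\end{align}
In particular $f(U)$ commutes with $W$ if $f\in S^W$.
We define a linear map $\Theta:S\to S$ by
\begin{align*}
\Theta(F)=F(U)\cdot1.
\end{align*}
It maps $S^W$ into $S^W$.

\begin{Lemma}\label{lem:weight}
Let $G\in S_{\leq i}$.
\begin{enumerate}[(i)]
\item If $F\in S_d$ then $F(U)G-FG\in S_{\leq i+d-1}$.
\item If $G\in S^W$, and $f\in S^W$ is homogeneous of degree $d\geq2$, then $f(U)G-fG\in S_{\leq i+d-2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $f\in S^W$ and $F\in S$ we have $\nabla_v(fF)=f\nabla_vF+(\partial_vf)F$.
Therefore $\nabla_v$ maps $\m^k$ into $\m^{k-1}$.
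As it also lowers degrees by one, it preserves $S_{\leq i}$ by~\eqref{eq:weight}.
It follows that $B$ preserves $S_{\leq i}$.

Now let $F\in S_d$. Substitute~\eqref{eq:UD} into $F(U)$ and move all elements of $B$ to the right.
This shows that $F(U)-F(D)$ is a sum of terms $F'(D)\,b$ with $b\in B$ and $F'$ homogeneous of degree at most $d-1$.
Hence $F(U)G-FG$ is a sum of terms $F'G'$ with $G'\in S_{\leq i}$.
This proves~(i).

In the situation of~(ii) the polynomial $f(U)G-fG$ is invariant.
We may thus replace each term $F'G'$ by its average over $W$.
If $F'$ is constant, the average has weight at most $i\leq i+d-2$.
Otherwise write $G'$ as a sum of products $F''f_1^{k_1}\cdots f_r^{k_r}$ with $F''$ homogeneous and $\deg F''+\sum_jk_je_j\leq i$.
The average of $F'F''$ is a homogeneous invariant of positive degree, so it lies in $\m$.
Its weight is therefore at most $\deg F'+\deg F''-1$.
Consequently the average of $F'G'$ has weight at most $i+d-2$.
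\end{proof}

\begin{Proposition}\label{prop:theta}
We have $\Theta(F)-F\in S_{\leq i-1}$ for all $F\in S_{\leq i}$.
In particular $\Theta$ is bijective on $S$ and on $S^W$.
\end{Proposition}

\begin{proof}
Suppose the claim holds for a monomial $G$ in $f_1,\dots,f_r$ of weight $i$.
This is the case for $G=1$.
Since $\Theta(G)\in S^W_{\leq i}$, Lemma~\ref{lem:weight}~(ii) yields
\begin{align*}
\Theta(f_jG)=f_j(U)\Theta(G)\equiv f_j\Theta(G)\equiv f_jG\quad\text{modulo }S_{\leq i+e_j-1}.
\end{align*}
By induction the claim holds for all monomials $G$ in $f_1,\dots,f_r$.
For $F\in S_d$ part~(i) of the lemma gives in the same way $\Theta(FG)=F(U)\Theta(G)\equiv FG$ modulo $S_{\leq i+d-1}$.
The products $FG$ span the spaces of the filtration.
\end{proof}

\begin{Proposition}\label{prop:ideal}
We have $\Theta(I)=J$.
\end{Proposition}

\begin{proof}
The space $\Theta(I)$ is stable under all $U_x$ because $I$ is an ideal.
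Let $F\in I$.
By~\eqref{eq:hecke} we have $s_i\Theta(F)=\Theta(F')$, where
\begin{align*}
F'(z)=\Big(1-\frac{c}{a_i(z)}\Big)F(s_iz)+\frac{c}{a_i(z)}F(z).
\end{align*}
Lemma~\ref{lem:step} shows that $F'$ vanishes on $Z$.
Thus $\Theta(I)$ is stable under $\W$.

The operator $t_\lambda-1$ is locally nilpotent on $S$, and $y_\lambda=\log t_\lambda$.
Hence $\Theta(I)$ is stable under all $y_v$, and therefore under $B$.
By~\eqref{eq:UD} it is also stable under all $D_x$.
We conclude that $\Theta(I)$ is a submodule.
Its codimension is $\#Z=p^r$, so it equals $J$ by Theorem~\ref{thm:hsop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
By the last two propositions $\Theta$ maps $I\cap S_{\leq i}$ onto $J\cap S_{\leq i}$ and $I^W\cap S_{\leq i}$ onto $J^W\cap S_{\leq i}$.
It does not change classes modulo $S_{\leq i-1}$.
This proves the two equalities, and we obtain $\widetilde R=\gr L$ and $R=\gr O$.
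Since $J$ is homogeneous, \eqref{eq:weight} shows that in degree $j$ the elements of weight at most $i$ in $L$ and in $O$ are those of $\m^{j-i}L$ and of $\n^{j-i}$ respectively.
\end{proof}

Theorem~\ref{thm:cone} equips $R$ with a second grading, which is not visible in its definition.
Let $n_{j,k}$ be the dimension of the part of degree $j$ of $\n^k/\n^{k+1}$, and define
\begin{align*}
T_{\Phi,p}(q,t)=\sum_{j,k}n_{j,k}\,q^kt^{g-j+k}.
\end{align*}
The symmetry below is proven by the same action of $\mathfrak{sl}_2$ as in~\cite{GORS}.

\begin{Corollary}\label{cor:sym}
We have
\begin{align*}
T_{\Phi,p}(q,t)=T_{\Phi,p}(t,q),&&
q^gT_{\Phi,p}(q,q^{-1})=\op{Cat}_{\Phi,p}(q),&&
T_{\Phi,p}(1,t)=\sum_i\dim R_i\,t^{g-i}.
\end{align*}
In particular $\dim\n^k/\n^{k+1}=\dim R_{g-k}$ for all $k$.
\end{Corollary}

\begin{proof}
The second identity holds by definition, and the third is Theorem~\ref{thm:cone}.
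Let $\Delta$ be the sum of the squares of the Dunkl operators over an orthonormal basis.
It is well known that $f_1/2$ and $-\Delta/2$ generate an action of $\mathfrak{sl}_2$ on $S$ commuting with $W$, and that $S_j$ is the eigenspace for the eigenvalue $j+r/2-c\,\#\Phi^+=j-g$ of their commutator~\cite{BEG}.
This action descends to $O$.

On $S^W$ the operator $\Delta$ is a differential operator of order two in the variables $f_1,\dots,f_r$.
Its coefficients of order two are the inner products of the gradients of the $f_i$, which have no constant term.
Hence $\Delta$ maps $\n^k$ into $\n^{k-1}$, while $f_1$ maps $\n^k$ into $\n^{k+1}$.
Therefore $\mathfrak{sl}_2$ acts on $R$ and preserves $j-2k$.
The symmetry of its eigenvalues gives $n_{j,k}=n_{2g-j,\,k+g-j}$, which is the first identity.
\end{proof}

For example, let $\Phi$ be of type $A_2$ and $p=4$.
The relations of $O$ have degrees five and six, so after rescaling $f_2$ they are $f_1f_2$ and $f_2^2+f_1^3$.
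Then $R=\C[f_1,f_2]/(f_1f_2,f_2^2,f_1^4)$ and $T_{\Phi,4}(q,t)=q^3+q^2t+qt^2+t^3+qt$.

\section{Affine Springer fibres}\label{sec:springer}

Let $\mathbf G$ be the simply connected complex group with root system $\Phi$ and Lie algebra $\mathfrak g$.
Let $\Gr$ be its affine Gra{\ss}mannian and $\Fl$ its affine flag variety.
Choose a root vector in $\mathfrak g(\!(t)\!)$ for each affine root of height $p$, and let $\gamma$ be their sum.
The \emph{affine Springer fibres} $X\subseteq\Gr$ and $\widetilde X\subseteq\Fl$ consist of the points whose stabiliser contains $\gamma$ in its Lie algebra.
Cohomology is taken with complex coefficients.

We need two known results.
The first is the paving of these fibres~\cite{Som,GKM}.
The variety $\widetilde X$ is projective, and it meets the Schubert cell of $\omega^{-1}$ if and only if $\omega$ is $p$-stable.
In that case the intersection is an affine space of dimension $\shi(\omega)$.
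The same holds for $X$ with $\omega$ dominant.
Thus the odd cohomology vanishes and
\begin{align*}
C_{\Phi,p}(q)=\sum_i\dim H^{2i}(X)\,q^i.
\end{align*}
The second is~\cite[Thm.~1]{BF}.
Consider the cohomology of $\Gr$ that is equivariant for $\mathbf G$ and for loop rotation, and let $\hbar$ be the parameter of loop rotation.
Each $f_i$ gives two classes, a scalar $f_i'$ and a characteristic class $f_i''$ of the tautological $\mathbf G$-bundle on $\Gr$.
The equivariant cohomology is freely generated over the scalars by the classes $(f_i''-f_i')/\hbar$.

\begin{Theorem}\label{thm:springer}
There is an isomorphism $H^*(\Gr)\cong\gr S^W$, halving degrees, under which restriction to $X$ factors through a ring homomorphism $R\to H^*(X)$.
For all $i$ we have
\begin{align}\label{eq:dominance}
\sum_{j\leq i}\dim R_j\leq\sum_{j\leq i}\dim H^{2j}(X).
\end{align}
Moreover the following are equivalent.
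\begin{enumerate}[(i)]
\item The restriction $H^*(\Gr)\to H^*(X)$ is surjective.
\item The map $R\to H^*(X)$ is an isomorphism.
\item We have $C_{\Phi,p}(q)=\sum_i\dim R_i\,q^i=q^gT_{\Phi,p}(1,q^{-1})$.
\end{enumerate}
The same holds for $\Fl$, $\widetilde X$, $\gr S$ and $\widetilde R$, where (iii) is to be read as $\sum_\omega q^{\shi(\omega)}=\sum_i\dim\widetilde R_i\,q^i$ with the sum over all $p$-stable $\omega$.
\end{Theorem}

\begin{proof}
Let $\Gm$ act through the cocharacter $2\rho^\vee$ combined with loop rotation of speed $2h$.
It acts on the root space of an affine root with weight twice the height, so it scales $\gamma$ and preserves $X$ and $\widetilde X$.
Each Schubert cell contains exactly one fixed point.
We label the fixed point in the cell of $\omega^{-1}$ by $\omega v_\circ$.
Then the fixed points of $X$ and $\widetilde X$ are $Z^+$ and $Z$.

Conjugating our cocharacter by $\omega$ replaces $2\rho^\vee=2hv_\circ$ by $2h\,\omega v_\circ$ and keeps the loop rotation.
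So we may normalise the equivariant parameter $\varepsilon$ such that the line bundle on $\Fl$ attached to a weight $x$ has Chern class $x(z)\varepsilon$ at the fixed point $z$.
The generators of $H^*_{\Gm}(\Gr)$ recalled above then restrict, up to a nonzero factor, to
\begin{align*}
\big(f_i(z)-f_i(v_\circ)\big)\varepsilon^{e_i}.
\end{align*}
By the Leray--Hirsch theorem these classes and the Chern classes of line bundles generate $H^*_{\Gm}(\Fl)$ over $\C[\varepsilon]$.

Restriction to the fixed points is injective, and $\W v_\circ$ is Zariski dense in $V$.
Setting $\varepsilon=1$ therefore identifies $H^{2i}_{\Gm}(\Gr)$ with $S^W_{\leq i}$, and $H^{2i}_{\Gm}(\Fl)$ with $S_{\leq i}$.
Multiplication by $\varepsilon$ becomes the inclusion of one step of the filtration in the next.
Reducing modulo $\varepsilon$ we find $H^*(\Gr)=\gr S^W$ and $H^*(\Fl)=\gr S$.

Since $X$ has no odd cohomology, $H^*_{\Gm}(X)$ is free over $\C[\varepsilon]$.
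By localisation, setting $\varepsilon=1$ identifies $H^{2i}_{\Gm}(X)$ with a space $K_i$ of functions on $Z^+$.
These spaces form an exhaustive multiplicative filtration with $K_i/K_{i-1}=H^{2i}(X)$.
The image of $H^{2i}_{\Gm}(\Gr)$ in $K_i$ is the space $K_i'$ of restrictions to $Z^+$ of elements of $S^W_{\leq i}$, and $K_i'/K_{i-1}'=R_i$.
The inclusions $K_i'\subseteq K_i$ give the homomorphism $R\to H^*(X)$ and the inequality~\eqref{eq:dominance}.

Both $R$ and $H^*(X)$ have dimension $\#Z^+$, so (i) and (ii) are equivalent.
Clearly (ii) implies (iii).
If (iii) holds then $K_i'=K_i$ for all $i$ by comparing dimensions, which gives (ii).
The proof for $\widetilde X$ is the same.
\end{proof}

The proof shows that the image of $H^*_{\Gm}(\Gr)$ in $H^*_{\Gm}(X)$ is the Rees ring $\bigoplus_iK_i'\varepsilon^i$.
In every type it is thus a flat deformation of the tangent cone of $O$.

\begin{Corollary}\label{cor:A}
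Let $\Phi$ be of type $A$. Then there are isomorphisms of rings
\begin{align*}
H^*(X)\cong\bigoplus_{k\geq0}\n^k/\n^{k+1}&&\text{and}&&H^*(\widetilde X)\cong\bigoplus_{k\geq0}\m^kL/\m^{k+1}L.
\end{align*}
The number of simultaneous cores of skew length $i$ is $\dim R_i$.
\end{Corollary}

\begin{proof}
By~\cite[Thms.~1.1.2 and~1.2.1]{OY17} the ring $H^*(X)$ is generated by K\"unneth components of the Chern classes of the universal bundle on $X\times\mathbb P^1$, and $H^*(\widetilde X)$ is generated by these together with the Chern classes of the tautological line bundles.
All these bundles extend to $\Gr\times\mathbb P^1$ and to $\Fl$ respectively.
Now apply Theorems~\ref{thm:springer} and~\ref{thm:cone}.
\end{proof}

The statement about $X$ is known, see~\cite{Ma2,MDT}.
We have not found the description of the ring $H^*(\widetilde X)$ in the literature.

\section{Classes that are not tautological}\label{sec:fail}

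This section is devoted to the proof of our second main result.

\begin{Theorem}\label{thm:fail}
In each of the following cases the restriction $H^*(\Gr)\to H^*(X)$ is not surjective.
\begin{enumerate}[(i)]
\item The root system is of type $D_n$ with $n\geq4$, $E_6$, $E_7$, $E_8$ or $F_4$, and $p=mh+1$ for some $m\geq1$.
\item The root system is of type $C_6$ and $p=5$.
\end{enumerate}
\end{Theorem}

We start by counting Shi tableaux whose sum is close to the maximum.
Let $p=mh+1$ with $m\geq1$, so that $g=m\,\#\Phi^+$.
The dominant $p$-stable elements then correspond to the dominant regions of the $m$-extended Shi arrangement, and the tableau records the region~\cite{Thi,Sul}.
Set $u_\alpha=m-t_\alpha$.
By Athanasiadis' description of these regions~\cite{Ath} we obtain a bijection between dominant $p$-stable elements and the arrays $u\in\{0,\dots,m\}^{\Phi^+}$ such that
\begin{align}\label{eq:chain}
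\begin{aligned}
u_{\alpha+\beta}&=0&&\text{if }u_\alpha+u_\beta\leq m,\\
u_{\alpha+\beta}&\in\{u_\alpha+u_\beta-m-1,\ u_\alpha+u_\beta-m\}&&\text{otherwise,}
\end{aligned}
\end{align}
whenever $\alpha$, $\beta$ and $\alpha+\beta$ are positive roots.
Let $b_k$ be the number of such arrays with sum $k$.
It is the coefficient of $q^{g-k}$ in $C_{\Phi,p}(q)$.

\begin{Lemma}\label{lem:count}
We have
\begin{align*}
b_{m+1}=\binom{r+m}{m+1}-r&&\text{and}&&b_{m+2}=\binom{r+m+1}{m+2}-r^2+(r-1).
\end{align*}
\end{Lemma}

\begin{proof}
Suppose first that $u$ is positive on some root that is not simple, and let $\alpha+\beta$ be such a root of least height.
Then $u_\alpha+u_\beta\geq m+1$.
Hence $u_\alpha$ and $u_\beta$ are both positive, so $\alpha$ and $\beta$ are adjacent simple roots.
The sum of $u$ is at least $m+2$, with equality exactly when $u_\alpha+u_\beta=m+1$, $u_{\alpha+\beta}=1$ and all other entries vanish.
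All these arrays satisfy~\eqref{eq:chain}.
There are $m$ of them for each of the $r-1$ pairs of adjacent simple roots.

An array supported on the simple roots satisfies~\eqref{eq:chain} if and only if $u_\alpha+u_\beta\leq m+1$ for all adjacent $\alpha$ and $\beta$.
The numbers of vectors in $\{0,\dots,m\}^r$ with sum $m+1$ and with sum $m+2$ are $\binom{r+m}{m+1}-r$ and $\binom{r+m+1}{m+2}-r^2$.
In the first case the condition always holds.
In the second case it excludes $m-1$ vectors for each adjacent pair.
\end{proof}

We turn to the algebraic side, still with $p=mh+1$.
Define the \emph{order} of a monomial in $f_1,\dots,f_r$ as its number of factors, and let $P_k\subseteq S^W$ be the span of the monomials of order $k$.
The $r$ generators of $J^W$ have degrees $mh+d_i$.
Since no $f_j$ has degree greater than $h$, they only involve monomials of order at least $m+1$.
Let $Q\subseteq P_{m+1}$ be the span of their components of order $m+1$.
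It contains the component of order $m+1$ of every element of $J^W$, and $\dim Q\leq r$.
We call the kernel of the multiplication map $P_1\otimes Q\to P_{m+2}$ the space of \emph{linear syzygies}.

\begin{Proposition}\label{prop:syz}
Let $p=mh+1$ with $m\geq1$.
If $H^*(\Gr)\to H^*(X)$ is surjective, then $\dim Q=r$ and the space of linear syzygies has dimension $r-1$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{thm:springer} and Corollary~\ref{cor:sym} we have $b_k=\dim R_{g-k}=\dim\n^k/\n^{k+1}$ for all $k$.
Now $\n^{m+1}/\n^{m+2}=P_{m+1}/Q$, so Lemma~\ref{lem:count} gives $\dim Q=r$.

Thus the components of order $m+1$ of the generators of $J^W$ are linearly independent.
If a combination of the generators has no terms of order $m+1$, then its coefficients have no constant term, and its component of order $m+2$ lies in $P_1Q$.
Hence $\n^{m+2}/\n^{m+3}=P_{m+2}/P_1Q$.
This space has dimension $\binom{r+m+1}{m+2}-r^2+s$, where $s$ is the dimension of the space of linear syzygies.
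Lemma~\ref{lem:count} gives $s=r-1$.
\end{proof}

In the exceptional types the degrees alone force too many syzygies.

\begin{proof}[Proof of Theorem~\ref{thm:fail} in types $E$ and $F$]
Suppose the restriction is surjective, so that $\dim Q=r$.
Define the \emph{codegree} of a homogeneous element of $P_k$ of degree $j$ as $kh-j$.
Then $P_1$ and $Q$ both have bases with codegrees $h-d_1,\dots,h-d_r$, exactly one of which is zero.
Multiplication adds codegrees.

In codegree $e$ the dimension of $P_1\otimes Q$ is the number $A(e)$ of ordered pairs of these codegrees with sum $e$.
The dimension of $P_{m+2}$ in codegree $e$ is at most the number $N(e)$ of partitions of $e$ whose parts are nonzero codegrees from this list.
So there are at least $A(e)-N(e)$ independent linear syzygies of codegree $e$.
We tabulate some values.
\begin{align*}
\begin{array}{c|l|l|l|l|c}
&\text{codegrees}&e&A(e)&N(e)&\sum(A-N)\\ \hline
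F_4&0,4,6,10&4,6,10&2,2,4&1,1,2&4\\
E_6&0,3,4,6,7,10&3,4,6,7,10&2,2,3,4,6&1,1,2,2,4&7\\
E_7&0,4,6,8,10,12,16&4,6,8,10,12,14&2,2,3,4,5,4&1,1,2,2,4,3&7\\
E_8&0,6,10,12,16,18,22,28&6,10,12,16,18,22&2,2,3,4,4,6&1,1,2,2,3,4&8
\end{array}
\end{align*}
In each case the total is at least $r$, which contradicts Proposition~\ref{prop:syz}.
\end{proof}

In the classical types we need explicit elements of $J$.
They are of the form found by Chmutova and Etingof~\cite{CE}, and we include the verification.
Let $\Phi$ be of type $C_n$ or $D_n$ with the usual coordinates $x_1,\dots,x_n$, and write $p=2M+1$.
Define invariants $E_a$, $G_j$ and $\Pi$ by
\begin{align*}
E(z)=\prod_{i=1}^n(1-zx_i^2)=1+\sum_{a=1}^nE_az^a,&&E(z)^c=\sum_{j\geq0}G_jz^j,&&\Pi=x_1\cdots x_n,
\end{align*}
where $\Pi$ is only used in type $D_n$.

\begin{Lemma}\label{lem:classical}
We have $G_j\in J$ for all $j>M$. In type $D_n$ we also have $\Pi G_M\in J$.
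\end{Lemma}

\begin{proof}
Set $\psi_i=x_i/(1-zx_i^2)$, and let $\theta_{i,k}$ be the coefficient of $z^k$ in $\psi_iE^c$.
Write $\nabla_j$ for the Dunkl operator in the direction of the $j$-th coordinate.
For $j\neq i$ we compute
\begin{align*}
\nabla_j(\psi_iE^c)=-2cz\,\psi_i\psi_jE^c-c\Big(\frac{\psi_i-\psi_j}{x_j-x_i}+\frac{\psi_i+\psi_j}{x_j+x_i}\Big)E^c=0.
\end{align*}
The polynomials $\theta_{i,M}$ have degree $p$ and transform under $W$ like the $x_i$.
The operator $\sum_jx_j\nabla_j$ acts on them as $p-c\sum_{\alpha\in\Phi^+}(1-s_\alpha)=p-ch=0$.
Hence also $\nabla_i\theta_{i,M}=0$.
The $\theta_{i,M}$ therefore generate a proper submodule and lie in $J$.

From $(E^c)'=-c\sum_ix_i\psi_iE^c$ and $\psi_i=x_i+zx_i^2\psi_i$ we obtain
\begin{align*}
(k+1)G_{k+1}=-c\sum_ix_i\theta_{i,k}&&\text{and}&&\theta_{i,k+1}=x_iG_{k+1}+x_i^2\theta_{i,k}.
\end{align*}
By induction $\theta_{i,k}$ and $G_{k+1}$ lie in $J$ for all $k\geq M$.
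The same two identities give
\begin{align*}
\sum_i\frac{\Pi}{x_i}\,\theta_{i,M}=\Big(n-\frac Mc\Big)\Pi G_M.
\end{align*}
In type $D_n$ we have $M/c=(n-1)(p-1)/p<n$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail} in type $D_n$]
Here $M=m(n-1)$.
We take $E_1,\dots,E_{n-1}$ and $\Pi$ as generators of $S^W$, so that $E_n=\pm\Pi^2$ has order two.
Set $\bar E=\sum_{a=1}^{n-1}E_az^a$, and let $Y_j$ be the coefficient of $z^j$ in $\bar E^{m+1}$.
Then $Y_j=0$ for $j>M+n-1$.

A monomial of order $m+1$ that contains $E_n$ exactly $l$ times can occur in $G_j$ only if $j\leq M+n-1-l(n-2)$.
Similarly the only monomial of order $m$ in $G_M$ is $E_{n-1}^m$.
The binomial coefficients $\binom cm$ and $\binom c{m+1}$ are nonzero because $c$ is not an integer.
Lemma~\ref{lem:classical} thus shows that $Q$ contains the $n$ elements
\begin{align*}
Q_0=\Pi E_{n-1}^m,&&Q_{M+1}=Y_{M+1}+\kappa\,\Pi^2E_{n-1}^{m-1},&&Q_j=Y_j\quad\text{for }M+2\leq j\leq M+n-1,
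\end{align*}
where $\kappa$ is a constant.
They are linearly independent, so they form a basis of $Q$.

Comparing coefficients in $\bar E\,(\bar E^{m+1})'=(m+1)\bar E'\bar E^{m+1}$ yields
\begin{align*}
\sum_{a=1}^{n-1}\big(N-(m+2)a\big)E_aY_{N-a}=0
\end{align*}
for every $N$.
Let $M+n\leq N\leq M+2n-3$.
Then only $Y_j$ with $j>M$ appear, and the term with $a=n-1$ is nonzero.
The element $Y_{M+1}$ appears only for $N=M+n$, where we substitute $E_{n-1}Y_{M+1}=E_{n-1}Q_{M+1}-\kappa\,\Pi Q_0$.
We obtain $n-2$ nonzero linear syzygies.
They have distinct degrees, and they are even under $\Pi\mapsto-\Pi$.

Since $n\geq4$ we have $Q_{M+n-1}=E_{n-1}^{m+1}$ and $Q_{M+n-2}=(m+1)E_{n-2}E_{n-1}^m$.
This gives two more linear syzygies,
\begin{align*}
\Pi Q_{M+n-1}=E_{n-1}Q_0&&\text{and}&&\Pi Q_{M+n-2}=(m+1)E_{n-2}Q_0,
\end{align*}
which have distinct degrees and are odd under $\Pi\mapsto-\Pi$.
Altogether we have $n$ independent linear syzygies.
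By Proposition~\ref{prop:syz} the restriction is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail} in type $C_6$]
Here $h=12$ and $M=2$.
For $3\leq j\leq6$ the element $G_j\in J$ equals $cE_j$ plus monomials of order at least two.
By Theorem~\ref{thm:cone} the ring $R$ is therefore generated by $E_1$ and $E_2$, which have weights one and three.
Hence $\dim R_8\leq3$.
By Theorem~\ref{thm:springer} it suffices to find four dominant $5$-stable elements with Shi statistic eight.

The vectors $24\,\omega v_\circ$ with $\omega$ dominant are the increasing sequences of six positive integers that are congruent modulo $24$ to $1,3,\dots,11$ up to signs and order.
Consider those values $12\,\alpha(\omega v_\circ)$, for $\alpha\in\Phi^+$, that are greater than $12$.
The element $\omega$ is $5$-stable if and only if none of them is congruent to $5$ modulo $12$.
In that case $\shi(\omega)$ counts the values congruent to $1$, $2$, $3$ or $4$.
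The following four elements are $5$-stable, and we list the values that are counted.
\begin{align*}
\begin{array}{l|l}
24\,\omega v_\circ&\text{values counted by }\shi(\omega)\\ \hline
(1,9,11,19,21,31)&14,15,15,15,16,16,25,26\\
(1,5,11,15,21,31)&13,13,13,15,15,16,16,26\\
(5,7,11,15,21,25)&13,13,14,15,15,16,16,25\\
(3,5,7,13,23,33)&13,13,13,14,14,15,15,28
\end{array}
\end{align*}
Thus $\dim H^{16}(X)\geq4>\dim R_8$.
\end{proof}

Combining Corollary~\ref{cor:A} with Theorem~\ref{thm:fail} settles the simply laced case.

\begin{Corollary}
Let $\Phi$ be simply laced and let $p=mh+1$ with $m\geq1$. The following are equivalent.
\begin{enumerate}[(i)]
\item The cohomology of $X$ is generated by tautological classes.
\item The generating function of the Shi statistic is $q^gT_{\Phi,p}(1,q^{-1})$.
\item The root system $\Phi$ is of type $A$.
\end{enumerate}
\end{Corollary}

Two problems remain.
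One is to decide whether generation holds in types $B$ and $C$ for $p=mh+1$.
By Theorem~\ref{thm:springer} and Corollary~\ref{cor:sym} this asks whether $\dim\n^k/\n^{k+1}$ equals the number of arrays~\eqref{eq:chain} with sum $k$, for all $k$.
The other is to construct the missing classes of Theorem~\ref{thm:fail} geometrically.

\end{document}
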